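\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the normal triangulation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{deff}{Definition}[section]
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lema}[deff]{Lemma}
\newtheorem{cor}[deff]{Corollary}
\newtheorem{prop}[deff]{Proposition}
\newtheorem*{teoS}{Straightening Theorem}
\newtheorem*{teoNT}{Normal Triangulation Theorem}
\theoremstyle{definition}
\newtheorem{nota}[deff]{Notation}
\newtheorem{obs}[deff]{Observation}
\newtheorem{ejem}[deff]{Example}

\DeclareMathOperator{\bd}{bd}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a closed simplicial complex in an o-minimal expansion of a real closed field. Baro proved that finitely many definable subsets of $|K|$ can be triangulated by a subdivision of $K$ and a definable homeomorphism that preserves every simplex of $K$. We give a short proof. It is an induction on the ambient dimension, and it uses neither homology nor the ordinary triangulation theorem, which it reproves.
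\end{abstract}

\section{Introduction}

Fix an o-minimal expansion of a real closed field $R$, a closed simplicial complex $K$ over $R$, and definable subsets $S_1,\ldots,S_k$ of $|K|$. The triangulation theorem gives a triangulation of $|K|$ compatible with these sets, but it does not relate the new complex to $K$. The normal triangulation theorem of Baro \cite{Baro} says that the new complex can be a subdivision of $K$, and that the homeomorphism can map each simplex of $K$ onto itself. The homeomorphism is then definably homotopic to the identity. For applications to o-minimal homotopy theory see \cite{AB,BO}.

The proof in \cite{Baro} carries two extra properties, independence and smallness of simplices, through van den Dries's proof of the triangulation theorem \cite[Chapter 8]{vdD}. Each step calls on the inductive hypothesis three times. Afterwards o-minimal homology is used to show that the straightened simplices fill $|K|$. The other closely related work is due to Shiota. In \cite[\S 2]{ShPL} he states that closed definable subsets of $|K|$ can be made polyhedral by a definable isotopy preserving $K$. He refers for this to Theorem II.2.1, Remark II.2.4 and Lemma II.2.7 of his book \cite{ShBook}, which treats the real field, and notes that the same proofs work over $R$. We rely here on his account of the book.

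In this paper we prove the following directly. \emph{Finitely many definable subsets of a polyhedron can be made semilinear by a definable homeomorphism of the polyhedron that leaves invariant those that are already semilinear.} The simplices of $K$ are semilinear, so normality follows at once. The outline of the induction is the classical one \cite{Loj,Hir,vdD}: project in a good direction, replace graphs by piecewise affine graphs over a barycentric subdivision, and interpolate along vertical lines. We make three changes to it.

First, we observe that the heights of the new graphs above a vertex matter only through their order. They can therefore be chosen so that affine graphs do not move, and this replaces both of Baro's extra properties and the homology argument. Second, we cover the boundaries of the sets by global continuous graphs without triangulating the base beforehand. Thus the inductive hypothesis is used once, and multivalued functions are not needed. Third, as in Shiota's statement, we ask only for semilinear preimages, so no complex has to be lifted.

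Section \ref{s:def} contains the definitions, an example of the choice of heights, and the statements. Section \ref{s:str} contains the induction. Normal triangulations are obtained in Section \ref{s:nt}. In Section \ref{s:prop} we deduce the homotopy to the identity, and also Shiota's isotopy.

\section{Definitions and examples}\label{s:def}

Throughout, ``definable'' allows parameters from $R$.

\begin{nota}
For $X\subset R^n$ put $\partial X=\overline X\setminus X$ and $\bd X=\overline X\setminus\operatorname{int}X$. Points of $R^{n+1}$ are written $(x,t)$ with $t\in R$, and $\pi(x,t)=x$. The fibres of $\pi$ are the \emph{vertical lines}. A set is \emph{semilinear} if it is a Boolean combination of sets $\{\lambda\ge0\}$, where $\lambda$ is an affine function with coefficients in $R$. A \emph{polyhedron} is a closed and bounded semilinear set.

Simplices are open in their affine spans. A \emph{closed complex} $K$ is a finite set of pairwise disjoint simplices that contains all faces of its members. Its union $|K|$ is a polyhedron.
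\end{nota}

\begin{deff}[Baro]\label{d:normal}
Let $K$ be a closed complex and let $S_1,\ldots,S_k\subset|K|$ be definable. A \textbf{normal triangulation} of $K$ compatible with $S_1,\ldots,S_k$ consists of a closed complex $K'$ and a definable homeomorphism $\phi:|K'|\to|K|$ such that
\begin{enumerate}
\item[i)] each $S_i$ and each $\sigma\in K$ is a union of sets $\phi(\tau)$ with $\tau\in K'$;
\item[ii)] $K'$ subdivides $K$, that is, $|K'|=|K|$ and each $\sigma\in K$ is a union of simplices of $K'$;
\item[iii)] $\phi(\tau)\subset\sigma$ whenever $\tau\in K'$, $\sigma\in K$ and $\tau\subset\sigma$.
\end{enumerate}
\end{deff}

\begin{deff}\label{d:sim}
Let $m\ge1$. Tuples $a,b\in R^m$ are \textbf{similar}, written $a\sim b$, if $a_i\le a_j\Leftrightarrow b_i\le b_j$ for all $i,j$. In that case $\theta_{a,b}$ denotes the increasing bijection of $R$ that sends each $a_i$ to $b_i$, is affine between consecutive values of the $a_i$, and has slope $1$ on the two remaining rays. Its inverse is $\theta_{b,a}$.
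\end{deff}

\begin{ejem}
On $[0,1]$ take $f_1=0$, $f_2=x$ and $f_3=x^2$. Suppose that the base has been triangulated with vertices $0,\frac12,1$ and homeomorphism $\psi(x)=x^2$. The classical construction interpolates the values of $f_i\circ\psi$ at the vertices. Above $\frac12$ these values are $(0,\frac14,\frac1{16})$, so the triangle between the graphs of $f_1$ and $f_2$ is replaced by a nonconvex quadrilateral. If we use the similar tuple $(0,\frac12,\frac18)$ instead, the interpolants are ordered as before, and the first two are now $f_1$ and $f_2$ themselves. The parabola has become a broken line and the triangle has not changed.
\end{ejem}

We will prove the following two theorems, in Sections \ref{s:str} and \ref{s:nt} respectively.

\begin{teoS}
Let $P\subset R^n$ be a polyhedron and $\mathcal S$ a finite family of definable subsets of $P$. There is a definable homeomorphism $\phi:P\to P$ such that, for every $S\in\mathcal S$, the set $\phi^{-1}(S)$ is semilinear, and equals $S$ if $S$ is semilinear.
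\end{teoS}

\begin{teoNT}
Every closed complex $K$ has a normal triangulation compatible with any given definable sets $S_1,\ldots,S_k\subset|K|$.
\end{teoNT}

\section{Straightening definable sets}\label{s:str}

We use five standard facts. The numbers refer to \cite{vdD}.
\begin{enumerate}
\item[F1)] (Cell decomposition, 3.2.11.) A definable subset of $R^{n+1}$ that meets every vertical line in a finite set is a finite union of graphs of continuous definable functions on subsets of $R^n$.
\item[F2)] (4.1.8 and 4.1.10.) If $X\subset R^n$ is definable and nonempty, then $\dim\partial X<\dim X$ and $\dim\bd X<n$.
\item[F3)] (6.1.10 and 6.1.12.) A continuous definable injection defined on a closed and bounded set is a homeomorphism onto a closed and bounded set.
\item[F4)] (Good directions, 7.4.2.) If $T\subset R^{n+1}$ is definable and $\dim T\le n$, then after a linear change of coordinates $T$ meets every vertical line in a finite set.
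\item[F5)] (Tietze extension, 8.3.10.) A continuous definable function from a closed subset of $R^n$ to $R$ has a continuous definable extension to $R^n$.
\end{enumerate}
None of these depends on the triangulation theorem; for F5) see \cite[Lemma 6.6]{AF}.

We need three lemmas. The first is the usual barycentric subdivision of an arrangement of hyperplanes.

\begin{lema}\label{l:bary}
Let $\mathcal A$ be a finite family of semilinear subsets of a polyhedron $P$. There is a closed complex $L$ with $|L|=P$ in which every simplex $\tau$ has a vertex $v_\tau$ such that each $A\in\mathcal A$ either contains $\tau\cup\{v_\tau\}$ or is disjoint from it.
\end{lema}

\begin{proof}
Take finitely many affine functions whose signs determine membership in $P$ and in each $A\in\mathcal A$. Partition $P$ into pieces according to these signs. Each piece $C$ is bounded, convex and open in its affine span, and $\partial C$ is a union of pieces of smaller dimension. We triangulate the pieces in order of increasing dimension. Given $C$, choose $v\in C$ and add the vertex $v$ and the simplices $(v,w_0,\ldots,w_p)$, for all simplices $(w_0,\ldots,w_p)$ already constructed in $\partial C$. Each ray from $v$ in the affine span of $C$ meets $\partial C$ exactly once, so the new simplices partition $C$. All of them have the vertex $v\in C$.
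\end{proof}

\begin{lema}\label{l:theta}
The definable map $(a,b,t)\mapsto\theta_{a,b}(t)$ is continuous on $\{(a,b):a\sim b\}\times R$.
\end{lema}

\begin{proof}
It suffices to check continuity on each member of a finite cover by relatively closed sets. So, after permuting indices, we restrict to $a_1\le\cdots\le a_m$ and to one of the conditions $t\le a_1$, $t\ge a_m$, $a_i\le t\le a_{i+1}$. In the first two cases the map is $t-a_1+b_1$ or $t-a_m+b_m$. In the third it is $b_i+\mu\,(b_{i+1}-b_i)$, where $\mu=(t-a_i)/(a_{i+1}-a_i)$, or $\mu=0$ if $a_i=a_{i+1}$. The factor $\mu$ lies in $[0,1]$ and is continuous where $a_i<a_{i+1}$. At all other points the continuous factor $b_{i+1}-b_i$ vanishes. Hence the product is continuous.
\end{proof}

The next statement is implicit in the proof of \cite[8.2.9]{vdD}, where it is obtained from a triangulation of the base. We give a direct argument.

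\begin{lema}\label{l:graphs}
Let $T\subset R^{n+1}$ be a closed and bounded definable set that meets every vertical line in a finite set. Then $T$ is covered by the graphs of finitely many continuous definable functions $R^n\to R$.
\end{lema}

\begin{proof}
We show that every definable $X\subset T$ can be so covered, by induction on $\dim X$, starting from the empty set. By F1) we may assume that $X$ is the graph of a continuous definable function $f:C\to R$. Since $\partial X\subset T$, by F2) and induction $\partial X$ is covered by the graphs of continuous definable functions $h_1,\ldots,h_p:R^n\to R$, with $p\ge1$. Divide $\overline X$ according to the nearest of these graphs:
\[
X_j=\{(x,t)\in\overline X:\ |t-h_j(x)|\le|t-h_l(x)|\text{ for all }l\}.
\]
The sets $X_j$ are closed and bounded, and they cover $X$. Let $(x,t)\in X_j$. If $x\in C$, then $t=f(x)$ because $f$ is continuous. If $x\notin C$, then $(x,t)\in\partial X$, so $t=h_l(x)$ for some $l$, and this forces $t=h_j(x)$. Thus $\pi$ is injective on $X_j$. By F3), $X_j$ is the graph of a continuous definable function on a closed subset of $R^n$. By F5) this function extends to $R^n$.
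\end{proof}

\begin{teo}[Straightening Theorem]\label{t:str}
Let $P\subset R^n$ be a polyhedron and $\mathcal S$ a finite family of definable subsets of $P$. There is a definable homeomorphism $\phi:P\to P$ such that, for every $S\in\mathcal S$, the set $\phi^{-1}(S)$ is semilinear, and equals $S$ if $S$ is semilinear.
\end{teo}

\begin{proof}
For $n=0$ take the identity. Assume the theorem for $n$, let $P\subset R^{n+1}$, and add $P$ to $\mathcal S$. The statement is invariant under linear changes of coordinates. So by F2) and F4) we may assume that $T=\bigcup_{S\in\mathcal S}\bd S$ satisfies the hypotheses of Lemma \ref{l:graphs}. Choose a closed and bounded box $Q\subset R^n$ with $P\subset Q\times R$.

\medskip\noindent
\emph{Step 1: describing the sets.} We claim that each $S\in\mathcal S$ is a Boolean combination, inside $Q\times R$, of sets of the forms
\begin{equation}\label{e:basic}
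A\times R,\qquad\{(x,t):t\le f(x)\},\qquad\{(x,t):t\ge f(x)\},
\end{equation}
with $A\subset Q$ definable and $f:Q\to R$ continuous and definable. Moreover, if $S$ is semilinear, only semilinear $A$ and affine $f$ are needed.

If $S$ is semilinear, use the traces on $Q\times R$ of the closed half-spaces that define it. Otherwise, cover $T$ by the graphs of $h_1,\ldots,h_p$ as in Lemma \ref{l:graphs}, and partition $Q\times R$ into sets $E$ according to the signs of the $t-h_j(x)$. A vertical line that meets $E$ does so either in a point or in an open interval disjoint from $\bd S$. Intervals are definably connected, so in both cases the intersection lies in $S$ or is disjoint from $S$. Therefore
\[
S=\bigcup_E\Bigl(E\cap\bigl(\pi(S\cap E)\times R\bigr)\Bigr),
\]
which proves the claim. List all the sets and functions used as $A_1,\ldots,A_r$ and $f_1,\ldots,f_m$, including the zero function. Let $I$ be the set of $i$ for which $f_i$ is affine.

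\medskip\noindent
\emph{Step 2: straightening the base.} Apply the inductive hypothesis to $Q$, the sets $A_l$ and the sets $B_{ij}=\{x\in Q:f_i(x)\le f_j(x)\}$. Call the resulting homeomorphism $\psi$, and put $u_i=f_i\circ\psi$ and $u=(u_1,\ldots,u_m)$. The sets $\{u_i\le u_j\}=\psi^{-1}(B_{ij})$ are semilinear. Let $L$ be the complex with $|L|=Q$ that Lemma \ref{l:bary} gives for them. If $i,j\in I$, then $B_{ij}$ is semilinear, so $\psi^{-1}(B_{ij})=B_{ij}$. In other words,
\begin{equation}\label{e:aff}
(u_i(x))_{i\in I}\sim(f_i(x))_{i\in I}\qquad\text{for all }x\in Q.
\end{equation}

\medskip\noindent
\emph{Step 3: choosing the heights.} Let $v$ be a vertex of $L$. By \eqref{e:aff} there is an increasing bijection $\rho_v$ of $R$ with $\rho_v(u_i(v))=f_i(v)$ for all $i\in I$. Put
\[
g_i(v)=\rho_v(u_i(v)),\qquad i=1,\ldots,m,
\]
and extend $g=(g_1,\ldots,g_m)$ affinely over each simplex of $L$, to a continuous map $Q\to R^m$. For $i\in I$ we have $g_i=f_i$ at the vertices, and hence on all of $Q$.

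We have $g(v)\sim u(v)$ at every vertex, and we claim that $g(x)\sim u(x)$ for every $x\in Q$. Let $x\in\tau\in L$. If $u_i(x)\le u_j(x)$, then $u_i\le u_j$ on $\tau$ by the choice of $L$, and at the vertices of $\tau$ by continuity. So $g_i\le g_j$ at these vertices, and hence at $x$. If $u_i(x)<u_j(x)$, then in addition $u_i(v_\tau)<u_j(v_\tau)$, so $g_i(v_\tau)<g_j(v_\tau)$. As all barycentric coordinates of $x$ in $\tau$ are positive, $g_i(x)<g_j(x)$. This proves the claim.

\medskip\noindent
\emph{Step 4: lifting.} Define $\phi:Q\times R\to Q\times R$ by
\[
\phi(x,t)=\bigl(\psi(x),\ \theta_{g(x),u(x)}(t)\bigr).
\]
Its inverse sends $(\psi(x),t)$ to $(x,\theta_{u(x),g(x)}(t))$, so $\phi$ is a definable homeomorphism by Lemma \ref{l:theta}. The bijection $\theta_{g(x),u(x)}$ is increasing and sends $g_i(x)$ to $f_i(\psi(x))$. Therefore
\begin{align*}
\phi^{-1}(A_l\times R)&=\psi^{-1}(A_l)\times R,\\
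\phi^{-1}\{t\le f_i(x)\}&=\{t\le g_i(x)\},\\
\phi^{-1}\{t\ge f_i(x)\}&=\{t\ge g_i(x)\}.
\end{align*}
The sets on the right are semilinear. When $A_l$ is semilinear, respectively when $f_i$ is affine, they are the original sets. Preimages commute with Boolean operations, so by Step 1 each $\phi^{-1}(S)$ is semilinear, and equals $S$ if $S$ is semilinear. In particular $\phi^{-1}(P)=P$, and the restriction of $\phi$ to $P$ is the required map.
\end{proof}

\begin{obs}
Take for $P$ a box containing given bounded definable sets, and apply Lemma \ref{l:bary} to their preimages. This gives the ordinary triangulation theorem for those sets.
\end{obs}

\section{Normal triangulations}\label{s:nt}

\begin{teo}[Normal Triangulation Theorem]\label{t:nt}
Every closed complex $K$ has a normal triangulation compatible with any given definable sets $S_1,\ldots,S_k\subset|K|$.
\end{teo}

\begin{proof}
Apply Theorem \ref{t:str} to $P=|K|$ and $\mathcal S=K\cup\{S_1,\ldots,S_k\}$. We get a definable homeomorphism $\phi$ of $|K|$ such that $\phi(\sigma)=\sigma$ for all $\sigma\in K$ and each $\phi^{-1}(S_i)$ is semilinear. By Lemma \ref{l:bary} there is a closed complex $K'$ with $|K'|=|K|$ such that each $\phi^{-1}(S_i)$ and each $\sigma=\phi^{-1}(\sigma)$ is a union of simplices of $K'$. This gives i) and ii) of Definition \ref{d:normal}. Condition iii) holds because $\phi(\sigma)=\sigma$.
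\end{proof}

\begin{obs}
The theorem extends to complexes $K$ in which some faces are missing. Add those faces, apply the theorem, and keep the simplices of $K'$ that lie in the original set $|K|$.
\end{obs}

\section{Properties of the homeomorphism}\label{s:prop}

For $s\in[0,1]$ write $\phi_s=(1-s)\,\id+s\phi$. The first property is deduced as in \cite{Baro}.

\begin{cor}\label{c:hom}
Let $K$ be a closed complex and let $S_1,\ldots,S_k\subset|K|$ be definable. There is a triangulation $(K',\phi)$ of $|K|$, compatible with the $S_i$ and with the simplices of $K$, such that $K'$ subdivides $K$ and $\phi$ is definably homotopic to the identity.
\end{cor}

\begin{proof}
Take $(K',\phi)$ from Theorem \ref{t:nt}. Each $\sigma\in K$ is convex and $\phi(\sigma)=\sigma$, so $\phi_s(\sigma)\subset\sigma$. Thus $(x,s)\mapsto\phi_s(x)$ is a definable homotopy in $|K|$ from $\id$ to $\phi$.
\end{proof}

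For the homeomorphism that we have constructed, this homotopy is an isotopy. So the proof also yields the statement in \cite[\S2]{ShPL}.

\begin{prop}
Let $\phi:P\to P$ be constructed as in the proof of Theorem \ref{t:str}. Then $\phi_s$ is a homeomorphism of $P$ for every $s\in[0,1]$.
\end{prop}

\begin{proof}
We follow the induction, with the same notation; the assertion is again invariant under linear changes of coordinates. On $Q\times R$ we have
\[
\phi_s(x,t)=\bigl(\psi_s(x),\ (1-s)t+s\,\theta_{g(x),u(x)}(t)\bigr).
\]
By induction $\psi_s$ is a bijection of $Q$. For fixed $x$ the second coordinate is an increasing bijection of $R$. Hence $\phi_s$ is a bijection of $Q\times R$. In Step 1, $P$ was written as a Boolean combination of traces $H$ of half-spaces, and Step 4 showed that $\phi^{-1}(H)=H$. Both $H$ and its complement in $Q\times R$ are convex, so $\phi_s$ maps each of them into itself. Thus $\phi_s^{-1}(H)=H$, and so $\phi_s^{-1}(P)=P$. By F3), $\phi_s$ restricts to a homeomorphism of $P$.
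\end{proof}

\end{document}
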